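\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

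\title[A sharp Bryant--Kov\'acs theorem]{Arbitrary linear groups induced on the\\ Frattini quotient of a $p$-group:\\ a sharp Bryant--Kov\'acs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant and Kov\'acs proved that every subgroup $H$ of $\GL(d,p)$, where $d>1$, is the group induced by $\Aut(G)$ on $G/\Phi(G)$ for some finite $p$-group $G$. We determine the nilpotency class that this requires, up to an absolute constant factor. For all $d$, $p$ and $H$ class $\OO(dp)$ suffices, and some $H$ need class at least $dp/12$. Our groups satisfy $\log_p|G|\le\binom{d+p}{d}^{\OO(d)}$, and in the worst case $\log_p|G|$ must be at least exponential in $d$. The main step is to show that every subgroup of $\GL(d,p)$ is defined by polynomial equations of degree $\OO(dp)$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the symmetry of a finite $p$-group $G$ can be read from its Frattini quotient. If $G$ is minimally generated by $d$ elements, then $\Aut(G)$ induces a subgroup $A(G)$ of $\GL(d,p)$ on $G/\Phi(G)$, and the kernel of this action is a $p$-group. Which linear groups arise in this way? How complicated must $G$ be in order to produce a given one?

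Results from the 1970s show that $p$-groups are very flexible. Heineken and Liebeck~\cite{HL} realised every finite group as the group induced on $G/\ZZ(G)$, for a $p$-group $G$ of class~$2$ and odd order, at the price of a large number of generators. Bryant and Kov\'acs~\cite{BK} prescribed the representation as well as the group: if $d>1$, then \emph{every} $H\le\GL(d,p)$ equals $A(G)$ for some $G$ and some basis of $G/\Phi(G)$. By contrast, Helleloid and Martin~\cite{HM} showed that $A(G)$ is almost always trivial, in several asymptotic senses.

The Bryant--Kov\'acs theorem comes with no bound on the class, exponent or order of $G$. Bamberg, Glasby, Morgan and Niemeyer~\cite{BGMN} drew attention to this, and asked whether $G$ can be taken to be relatively small. They treated the maximal subgroups $H$ with $\SL(d,p)\not\le H$ and $|H|\ge p^{3d+1}$, for $p>3$, and found groups of exponent $p$, class at most~$4$ and order at most $p^{d^4/2}$. Subsequent work~\cite{BFM,Fr} dealt with certain exceptional Chevalley groups and their normalisers. We consider all subgroups and all primes.

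As in~\cite{BGMN}, the \emph{lower exponent-$p$ central series} of a group $X$ is numbered so that $X_0=X$ and $X_k=[X,X_{k-1}]X_{k-1}^p$. The least $c$ with $X_c=1$ is the \emph{lower $p$-length} of $X$. A group of lower $p$-length $c$ has class at most $c$ and exponent at most $p^c$.

\begin{mthm}\label{T:main}
There is an absolute constant $C$ with the following property. Let $p$ be a prime, let $d>1$, and let $H$ be any subgroup of $\GL(d,p)$. Then there is a $d$-generator finite $p$-group $G$ with $A(G)=H$ such that $G$ has lower $p$-length at most $Cdp$, the derived subgroup $G'$ has class at most $d+1$, and
\[
\log_p|G|\le\binom{d+p}{d}^{Cd}.
\]
\end{mthm}

The bound on the class has the correct order of magnitude, uniformly in $d$ and $p$.

\begin{mthm}\label{T:lower}
For every prime $p$ and every $d>1$ there is a subgroup $H\le\GL(d,p)$ of order at most $p^dd!$ such that each finite $p$-group $G$ with $A(G)=H$ has nilpotency class at least $dp/12$ and satisfies $\log_p|G|\ge2^{d/2-3}$.
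\end{mthm}

Thus the groups found in~\cite{BGMN} are atypically small. For fixed $p$, the least order of $G$ can be doubly exponential in $d$, even though $\log|H|$ grows no faster than $d\log d$. The two theorems determine the worst-case value of $\log\log_p|G|$ up to a constant factor when $d$ is fixed, and up to a factor of order $\log d$ when $p$ is fixed. We do not remove this last factor.

Theorem~\ref{T:main} rests on a result about linear groups. Call $H\le\GL(d,p)$ \emph{$D$-closed} if, for each $g\in\GL(d,p)\setminus H$, some polynomial of degree at most $D$ in the matrix entries vanishes on $H$ but not at $g$.

\begin{mthm}\label{T:closed}
There is an absolute constant $C$ such that every subgroup of $\GL(d,p)$ is $Cdp$-closed.
\end{mthm}

The proof of Theorem~\ref{T:closed}, and hence of Theorem~\ref{T:main}, uses the classification of the finite simple groups. It enters only in \S\ref{S:cr}.

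\subsection{Strategy and outline of the paper}

Following Bryant and Kov\'acs, we look for a subspace with stabiliser $H$ in the last layer of a relatively free group. They obtain one from a regular $\GL(d,p)$-submodule of that layer. This method cannot give Theorem~\ref{T:main}. The $c$th layer is a section of the sum of the first $c$ tensor powers of the natural module. If $c<(p-1)\binom d2$, then the sum of all unitriangular matrices annihilates these tensor powers, because a polynomial of degree less than $(p-1)m$ sums to zero over $\F_p^m$. So regular submodules appear only when $c$ is quadratic in $d$. We use the equations of $H$ instead, as in Chevalley's description of an algebraic subgroup as a stabiliser. In \S\ref{S:free} we turn equations of degree $D$ into a group of lower $p$-length at most $2D+3d+2$.

Sections~\ref{S:visible}--\ref{S:cr} are devoted to Theorem~\ref{T:closed}. In \S\ref{S:visible} we show that $H$ may be replaced by any subgroup which supports a non-zero polynomial function of small degree. In \S\ref{S:cr} we use this to remove everything from $H$ except a normal $p$-subgroup and a product of classical groups in their natural representations. The resulting extension need not split, and this is the main difficulty. In \S\ref{S:rep} we prove that a module for a classical group whose \emph{composition factors} are small is itself given by polynomials of small degree. In \S\ref{S:ext} we combine this with Jennings' basis for the group algebra of a $p$-group, which handles all the extensions without any cohomology calculations. The theorems are proved in \S\ref{S:proof}, and \S\ref{S:open} lists some open questions.

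\subsection*{Notation}

Throughout, $V=\F_p^d$ has basis $e_1,\dots,e_d$, and $\F$ is an algebraic closure of $\F_p$. Modules are finite dimensional right modules over $\F_p$ or $\F$, and scalars are extended when necessary. A \emph{matrix coefficient} of a module $X$ is a function $g\mapsto\varphi(xg)$ with $x\in X$ and $\varphi\in X^*$. Commutators and Lie brackets are left-normed, $\gamma_i$ denotes the lower central series, and $L^iV$ is the $i$th Lie power of $V$. All implied constants are absolute.

\section{Relatively free groups}\label{S:free}

Let $F$ be the free group on $x_1,\dots,x_d$, where $d>1$. We need the following facts, for which see~\cite{BK} and~\cite[\S\S2--3]{HM}.

\begin{lemma}\label{L:free}
Let $P$ be $F/F_c$ or $F/F_c\gamma_{d+2}(F')$. Identify $P/\Phi(P)$ with $V$, and put $\Lambda=P_{c-1}$.
\begin{enumerate}[{\rm (i)}]
\item The map $\Aut(P)\to\GL(V)$ is onto. Its kernel is a $p$-group which acts trivially on $\Lambda$. Thus $\Lambda$ is a $\GL(V)$-module.
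\item If $N\le\Phi(P)$ is normal in $P$, then $A(P/N)$ is the image in $\GL(V)$ of the stabiliser of $N$ in $\Aut(P)$.
\item There is a $\GL(V)$-homomorphism $\iota\colon\bigoplus_{i=2}^cL^iV\to\Lambda$ which sends $[e_{a_1},\dots,e_{a_i}]$ to $[x_{a_1},\dots,x_{a_i}]^{p^{c-i}}$.
\end{enumerate}
\end{lemma}

We define a linear functional on $\Lambda$ by means of triangular matrices.

\begin{construction}\label{C:phi}
Given an integer $D\ge1$, put
\[
b=D+d+1,\qquad c=2D+3d+2,\qquad P=F/F_c\gamma_{d+2}(F').
\]
Let $R=\Z[t]/(p^{c+1},t^b)$ and $\overline R=R/pR$. Let $\alpha_1,\dots,\alpha_d$ be the coordinate functions on $V$, and put $\alpha_0=\alpha_1$. For $0\le j\le d$ choose $\beta_j\in V^*$ linearly independent of $\alpha_j$. Put $t_0=1$ and $t_1=\dots=t_d=t$. For $v\in V$ let $\rho(v)$ be the upper bidiagonal matrix over $\overline R$, with rows and columns numbered $0,\dots,d+1$, given by
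\[
\rho(v)_{0,0}=0,\qquad\rho(v)_{j+1,j+1}-\rho(v)_{j,j}=t_j\alpha_j(v),\qquad\rho(v)_{j,j+1}=\beta_j(v).
\]
Extend $\rho$ to a homomorphism on the free Lie algebra $\bigoplus_iL^iV$.

Lift each $\rho(e_a)$ to an upper triangular matrix $Y_a$ over $R$, and define $\Theta\colon F\to\GL(d+2,R)$ by $\Theta(x_a)=1+pY_a$. The elements of $\Theta(F_k)$ are congruent to $1$ modulo $p^{k+1}$, and $\Theta(F')$ is unitriangular. Hence $\Theta$ factors through $P$. For $z\in\Lambda$ write $\Theta(z)=1+p^c\theta(z)$, where $\theta(z)$ is a matrix over $\overline R$. The map $\theta$ is additive. Let $\varphi(z)\in\F_p$ be the sum of the coefficients of $1,t,\dots,t^{b-1}$ in the $(0,d+1)$ entry of $\theta(z)$. \hfill$\lozenge$
\end{construction}

\begin{theorem}\label{T:group}
Suppose that $H\le\GL(V)$ is $D$-closed. With the notation above, let
\[
U=\{z\in\Lambda\mid\varphi(zh)=0\text{ for all }h\in H\}.
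\]
Then $A(P/U)=H$. Moreover,
\begin{equation}\label{E:order}
\log_p|P|\le c(d+2)d^{2d+2}\binom{c+d^2+d}{d^2+d}.
\end{equation}
\end{theorem}

\begin{proof}
We have $\Theta([x_{a_1},\dots,x_{a_i}])\equiv1+p^i[Y_{a_1},\dots,Y_{a_i}]$ modulo $p^{i+1}$. For $i\ge2$ and every $p$ we also have $(1+p^iY)^p\equiv1+p^{i+1}Y$ modulo $p^{i+2}$. Therefore $\theta(\iota(y))=\rho(y)$ for all $y\in\bigoplus_{i=2}^cL^iV$.

By induction on $i\ge2$, the matrix $\rho([v_1,\dots,v_i])$ is strictly upper triangular and its $(j,j+1)$ entry is
\begin{equation}\label{E:entry}
t_j^{\,i-1}\,\delta_j(v_1,v_2)\,\alpha_j(v_3)\cdots\alpha_j(v_i),
\quad\text{where }\delta_j(v,v')=\beta_j(v)\alpha_j(v')-\beta_j(v')\alpha_j(v).
\end{equation}

Clearly $H$ stabilises $U$. By Lemma~\ref{L:free} it suffices to show that no $g_0\in\GL(V)\setminus H$ does. Choose $v_j,v_j'\in V$ for $0\le j\le d$ such that $\delta_j(v_jg_0,v_j'g_0)\ne0$ for all $j$, and $\alpha_0(v_0'g_0)\ne0$. Put
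\[
\omega(g)=\alpha_0(v_0'g)^{b-1}\prod_{j=0}^d\delta_j(v_jg,v_j'g),
\]
so that $\omega(g_0)\ne0$. Let $m_0=[v_0,v_0',\dots,v_0']\in L^{b+1}V$.

Consider a monomial $\mu(g)=\prod_{j=1}^d\prod_lg_{a(j,l),j}$ of degree $n\le D$. Define
\[
m_j=[v_j,v_j',e_{a(j,1)},e_{a(j,2)},\dots]\quad(1\le j\le d),\qquad y_\mu=[m_0,m_1,\dots,m_d].
\]
The degree of $y_\mu$ is $b+1+2d+n\le c$. The $(0,d+1)$ entry of a product of $d+1$ strictly upper triangular matrices is the product of their $(0,1),(1,2),\dots,(d,d+1)$ entries, taken in order. As $t^b=0$, the $(j,j+1)$ entry of $\rho(m_0g)$ is zero for $j\ge1$. The only word in the expansion of $y_\mu$ that begins with $m_0$ is $m_0m_1\cdots m_d$. Hence, by~\eqref{E:entry}, the $(0,d+1)$ entry of $\rho(y_\mu g)$ is $t^{d+n}\omega(g)\mu(g)$. Since $d+n<b$, we obtain
\[
\varphi(\iota(y_\mu)g)=\omega(g)\mu(g)\qquad\text{for all }g\in\GL(V).
\]
Now take a polynomial $f=\sum f_\mu\mu$ over $\F_p$, of degree at most $D$, which vanishes on $H$ but not at $g_0$. Then $z=\iota(\sum f_\mu y_\mu)$ satisfies $\varphi(zg)=\omega(g)f(g)$. So $z\in U$ and $zg_0\notin U$, as required.

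Finally, let $\mathfrak g$ be the graded Lie ring of the lower central series of $P$. The elements $[x_a,x_{a'},x_{a_1},\dots,x_{a_l}]$ with $a_1\le\dots\le a_l$ span $\mathfrak g'/\mathfrak g''$, so they generate $\mathfrak g'$, and $\mathfrak g'$ has class at most $d+1$. Thus $\mathfrak g$ is spanned by the $x_a$ together with brackets of $k\le d+1$ such elements. For each $k$, at most $d^{2k}\binom{c+kd}{kd}$ of these brackets have degree at most $c$. Each has additive order at most $p^c$, and~\eqref{E:order} follows.
\end{proof}

\begin{remark}
Every function on $d\times d$ matrices over $\F_p$ is a polynomial of degree at most $d^2(p-1)$. So Theorem~\ref{T:group} already gives lower $p$-length at most $2d^2(p-1)+3d+2$ for every $H$, without the classification.
\end{remark}

\section{Closed and visible subgroups}\label{S:visible}

An $\F$-valued function on a set of matrices over $\F_p$ has \emph{degree at most $D$} if it is the restriction of a polynomial over $\F$ of degree at most $D$ in the entries. Matrices over $\F_q$ are regarded as matrices over $\F_p$. The degree is unaffected by translation and by change of basis. Allowing coefficients in $\F$ does not alter the meaning of `$D$-closed', as one sees by expanding the coefficients in an $\F_p$-basis of $\F$.

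We shall repeatedly use the following consequence of interpolation:
\begin{equation}\label{E:interp}
\parbox{0.82\textwidth}{any function of the values of $m$ polynomials over $\F_p$ of degree at most $e$ has degree at most $me(p-1)$.}
\end{equation}
For example, the indicator function of a condition $vg=v'$ has degree at most $d(p-1)$. So do the entries of $g^{-1}$, since its $i$th row is the unique $v$ with $vg=e_i$.

Call a subgroup $\Gamma_1$ of a linear group $\Gamma$ \emph{$D$-visible} in $\Gamma$ if some non-zero function on $\Gamma$ of degree at most $D$ vanishes outside $\Gamma_1$. After a translation we may assume that this function is non-zero at the identity. Multiplying such functions shows that visibility is transitive and is preserved by intersections, the degrees being added. A subgroup containing a $D$-visible subgroup is $D$-visible. So is the preimage of a $D$-visible subgroup under a homomorphism which is linear in the matrix entries, such as the action on a direct sum of invariant sections. By~\eqref{E:interp}, the stabiliser of a vector or covector of an invariant subspace $W$ is $(p\dim W)$-visible.

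\begin{lemma}\label{L:visible}
Let $H_1$ be a $D_1$-visible subgroup of $H\le\GL(V)$.
\begin{enumerate}[{\rm (i)}]
\item If $H_1$ is $D_2$-closed, then $H$ is $(D_1+D_2)$-closed.
\item If $H$ is $D_1$-closed, then so is $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cl_D(H)$ be the set of common zeros in $\GL(V)$ of the polynomials of degree at most $D$ that vanish on $H$. This set is a subgroup. Indeed, let $f$ be such a polynomial and let $g,g'\in\cl_D(H)$. For $h\in H$ the function $x\mapsto f(xh)$ vanishes on $H$, so $f(gh)=0$. Thus $x\mapsto f(gx)$ vanishes on $H$, and $f(gg')=0$.

Let $\omega$ be a polynomial of degree at most $D_1$ which vanishes on $H\setminus H_1$ but not at $1$.

(i) Let $g\in K:=\cl_{D_1+D_2}(H)$. The function $x\mapsto\omega(gx)$ is non-zero at $g^{-1}\in K$, so $\omega(gh)\ne0$ for some $h\in H$. If $f$ has degree at most $D_2$ and vanishes on $H_1$, then $\omega f$ vanishes on $H$, and hence at $gh$. Thus $f(gh)=0$. It follows that $gh\in H_1$, so $g\in H$.

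(ii) If $g\in H\setminus H_1$, then $x\mapsto\omega(xg^{-1})$ vanishes on $H_1$ but not at $g$.
\end{proof}

\begin{lemma}\label{L:small}
The trivial subgroup is $(p-1)\log_p|\Gamma|$-visible in any $\Gamma\le\GL(V)$.
\end{lemma}

\begin{proof}
Given a set of at least two matrices, choose an entry that takes $s\ge2$ values on it. The matrices on which it takes its least frequent value form at most a fraction $1/s$ of the set. Their indicator function has degree at most $s-1$, and $s-1\le(p-1)\log_ps$ by concavity. Start with $\Gamma$, repeat until one matrix remains, and multiply the indicators.
\end{proof}

\begin{lemma}\label{L:Omega}
Let $W$ be a non-degenerate quadratic space over $\F_q$ of dimension at least~$6$, the dimension being even if $q$ is even. Then $\Omega(W)$ is $(p\dim_{\F_p}W)$-visible in the group $\SO(W)$ of isometries of determinant~$1$.
\end{lemma}

\begin{proof}
If $q$ is odd and $\det(1+g)\ne0$, then the spinor norm of $g$ is $\det((1+g)/2)$ modulo squares~\cite{Za}. Take the indicator of the condition that this determinant is a non-zero square, and apply~\eqref{E:interp}. If $q$ is even, then $\Omega(W)$ consists of the isometries $g$ for which $1-g$ has even rank, so $\det(1-g)$ vanishes outside $\Omega(W)$. This function is not identically zero: $W$ is an orthogonal sum of subspaces of minus type and dimension $2$ or $4$, and each of these has an irreducible isometry.
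\end{proof}

\section{Some representation theory of classical groups}\label{S:rep}

By a \emph{standard group} $S$ we mean $\SL(n,q)$ acting on $W=\F_q^n$, or one of $\Sp(2n,q)$, $\SU(2n,q^{1/2})$ and $\Omega^+(2n,q)$ acting on $W=\F_q^{2n}$, where $n\ge4$ and $q$ is a power of $p$. Fix a basis of $W$ consisting of $n$ vectors or $n$ hyperbolic pairs, respectively. For $I\subseteq\{1,\dots,n\}$ let $S_I\le S$ be the group of the same type which acts on the span of the basis vectors indexed by $I$ and fixes the others. Put
\[
\nu=n(p-1)\log_pq\le p\dim_{\F_p}W.
\]
By~\eqref{E:interp}, the indicator of $n$ affine conditions over $\F_q$ on the entries has degree at most $\nu$. So does any function of the determinant of an $n\times n$ submatrix.

Write $\Delta(\Gamma)$ for the augmentation ideal of $\F\Gamma$. A \emph{$k$-fold product} for $S$ is a subspace
\[
J=\Delta(S_{I_1})\cdots\Delta(S_{I_k})\subseteq\F S,\qquad\text{where $I_1,\dots,I_k$ are disjoint sets of size $4$.}
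\]
For $k=0$ we take $J=\F$. The groups $S_{I_j}$ are perfect and commute with each other, so $J^2=J$. An $S$-module has \emph{level at most $k$} if every $(k+1)$-fold product annihilates it. For example, $W$ and $W^*$ have level at most $1$. This notion is modelled on the Eilenberg--Mac\,Lane degree of a functor~\cite{EM}. Since $J^2=J$, the level depends only on the composition factors. Our aim is to show that it nevertheless controls the degree of all matrix coefficients.

\subsection{The linear case}

We first show that a function with differences of small degree has small degree.

\begin{lemma}\label{L:integrate}
Let $\psi$ be a function on $\SL(n,q)$. Suppose that $g\mapsto\psi(gr)-\psi(g)$ has degree at most $D$ for every $r\in\SL(n,q)$. Then $\psi$ has degree at most $D+5\nu$.
\end{lemma}

\begin{proof}
Put $\delta(g)=\mathrm{diag}(\det g,1,\dots,1)$, and extend $\psi$ to $\GL(n,q)$ by $\psi(g)=\psi(g_0)$, where $g_0=g\delta(g)^{-1}$. For $r\in\GL(n,q)$ we have $\psi(gr)=\psi(g_0r')$, where $r'=\delta(g)r\delta(gr)^{-1}$ lies in $\SL(n,q)$ and depends only on $r$ and $\det g$. Treating each value of $\det g$ separately shows that $\psi(gr)-\psi(g)$ has degree at most $D'=D+\nu$ on $\GL(n,q)$.

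Embed $\GL(j,q)$ in the top left corner of $\GL(n,q)$. For a $j\times j$ matrix $A$, define $\Psi_j(A)=\det(A)\psi(A)$ if $A$ is invertible, and $\Psi_j(A)=0$ otherwise. We claim that $\Psi_j$ has degree at most $D'+2\nu+j$. The function $\Psi_0$ is constant, so let $j\ge1$.

Let $a$ be the last row of $A$, let $B$ consist of the other rows, and let $B_i$ be obtained from $B$ by deleting column $i$. By induction it suffices to prove the claimed bound for
\[
\Xi(A)=\Psi_j(A)-\sum_{i=1}^j(-1)^{i+j}a_i\Psi_{j-1}(B_i).
\]
If $B$ has rank less than $j-1$, then $\Xi(A)=0$. Suppose that $B$ has rank $j-1$. Then there is a unique column vector $v$ with $Bv=0$ whose first non-zero entry is $1$. Let $l=l(v)$ be the position of that entry. Column $l$ of $B$ is a combination of the other columns with coefficients $-v_i$. Hence $B=B_lC_v$ for a matrix $C_v$ depending only on $v$, and $B_l$ is invertible.

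It follows that each of $A,B_1\oplus1,\dots,B_j\oplus1$ equals $(B_l\oplus1)r$ for a matrix $r$ depending only on $v$ and $a$. Therefore
\[
\Xi(A)=\det(B_l)\sum_{r\in\GL(j,q)}c_r\,\psi((B_l\oplus1)r),
\]
where the $c_r$ depend only on $v$ and $a$. The expansion of $\det A$ along the last row says that $\sum_rc_r=0$. So the sum above is a linear combination of differences of $\psi$, and it equals $f_{v,a}(B_l)$ for a polynomial $f_{v,a}$ of degree at most $D'$. Consequently
\[
\Xi(A)=\sum_{v,\,a'}\mathbf 1[Bv=0\text{ and }a=a']\,\det(B_{l(v)})\,f_{v,a'}(B_{l(v)}),
\]
where $v$ runs over the normalised column vectors and $a'$ over $\F_q^j$. This formula holds for \emph{all} $A$, because the determinants vanish when $B$ has smaller rank. Its degree is at most $2\nu+j+D'$, which proves the claim.

On $\SL(n,q)$ we have $\psi=\Psi_n$, and $D'+2\nu+n\le D+5\nu$.
\end{proof}

\begin{lemma}\label{L:SL}
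The matrix coefficients of an $\SL(n,q)$-module $X$ of level at most $k$ have degree at most $13(k+1)\nu$.
\end{lemma}

\begin{proof}
Every function on $S=\SL(n,q)$ has degree at most $n\nu$, so assume that $n>13$. The subgroups $S_I$ with $|I|=4$ generate $S$. Hence $S$ acts trivially if $k=0$. Let $k\ge1$ and use induction on $k$.

Let $\psi(g)=\varphi(xg)$, and let $r\in S_I$ with $|I|=4$. Write $I'$ for the complement of $I$. Then $Y=X\Delta(S_I)$ is a module of level at most $k-1$ for $S_{I'}\cong\SL(n-4,q)$. An element $g\in S$ lies in a given coset $sS_{I'}$ precisely when $s^{-1}g$ agrees with the identity matrix in the rows and columns indexed by $I$. So the indicator of this coset has degree at most $8\nu$. On the coset we have
\[
\psi(gr)-\psi(g)=\varphi\bigl(xs(r-1)\cdot s^{-1}g\bigr),
\]
because $r$ commutes with $S_{I'}$. This is a matrix coefficient of $Y$ evaluated at $s^{-1}g$. Summing over the cosets shows that $\psi(gr)-\psi(g)$ has degree at most $13k\nu+8\nu$. The elements $r\in S$ for which this bound holds form a subgroup, so it holds for all $r$. Now apply Lemma~\ref{L:integrate}.
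\end{proof}

\subsection{The symplectic, unitary and orthogonal cases}

In these cases write $g\in S$ as a $2\times2$ array of $n\times n$ blocks $g_{ij}$, corresponding to the two totally singular halves of the basis. Let $S^\circ$ be the set of $g\in S$ with $g_{11}$ invertible. For $S=\SL(n,q)$ put $S^\circ=S$. In all cases $1\in S^\circ$, and the indicator of $S^\circ$ has degree at most $\nu$.

\begin{lemma}\label{L:forms}
Let $S$ be a standard group and let $X$ be an $S$-module of level at most $k$. Then each matrix coefficient of $X$ agrees on $S^\circ$ with a function of degree at most $18(k+1)\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:SL} we may assume that $S$ preserves a form. Every function on $S$ has degree at most $4n\nu$, so we may also assume that $4(k+1)\le n$. Each $g\in S^\circ$ factorises as
\[
g=\begin{pmatrix}1&0\\g_{21}g_{11}^{-1}&1\end{pmatrix}
\begin{pmatrix}g_{11}&0\\0&*\end{pmatrix}
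\begin{pmatrix}1&g_{11}^{-1}g_{12}\\0&1\end{pmatrix}.
\]
The outer factors lie in the unipotent radicals of two opposite parabolic subgroups of $S$, and the middle factor lies in their common Levi subgroup. We bound the degree of the matrix by which each factor acts on $X$.

The Levi subgroup contains $\SL(n,q)$, and $X$ has level at most $k$ for this group. Writing $g_{11}=g_0\delta(g_{11})$ as before, we see from Lemma~\ref{L:SL} that the middle factor contributes degree at most $13(k+1)\nu+\nu$.

The upper unipotent radical is the additive group of symmetric, skew-hermitian or alternating $n\times n$ matrices. It has an $\F_p$-basis $r_1,r_2,\dots$ in which each $r_s$ has non-zero entries only in positions $(i,j)$ and $(j,i)$, for some $i$ and $j$. Call $\{i,j\}$ the support of $r_s$. In the group algebra,
\[
\prod_sr_s^{a_s}=\sum_{0\le m_s<p}\ \prod_s\binom{a_s}{m_s}\prod_s(r_s-1)^{m_s}\qquad(0\le a_s<p).
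\]
Consider one term. If $k+1$ of the $r_s$ with $m_s>0$ have disjoint supports, then we may enlarge these supports to disjoint sets of size $4$, and the term annihilates $X$. Otherwise all of these supports meet a single set of at most $2k$ indices, namely the union of a maximal disjoint family. The coefficient of the term then depends only on the corresponding columns of $g_{11}^{-1}g_{12}$.

On $S^\circ$, column $i$ of $g_{11}^{-1}g_{12}$ equals a given vector $y$ precisely when $g_{11}y$ is column $i$ of $g_{12}$. This amounts to $n$ linear conditions on $g$. So the third factor contributes degree at most $2k\nu$. The same holds for the first factor, using rows. The total is at most $18(k+1)\nu$.
\end{proof}

\subsection{Direct products}

Let $E=S_1\times\dots\times S_m$ be a product of standard groups acting on $W_1\oplus\dots\oplus W_m$. Put $N_i=\dim_{\F_p}W_i$ and $E^\circ=\prod S_i^\circ$. The \emph{height} $\lambda(X)$ of a non-zero $E$-module $X$ is the largest value of $\sum k_iN_i$ such that $XJ_1\cdots J_m\ne0$ for some $k_i$-fold products $J_i$ for $S_i$. We put $\lambda(0)=-\infty$. Trivial modules have height $0$, and $\lambda(W_i)=\lambda(W_i^*)=N_i$.

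Each space $J_1\cdots J_m$ equals its own square, so $\lambda(X)$ is the largest height of a composition factor of $X$. Also
\begin{equation}\label{E:subadd}
\lambda(X\otimes Y)\le\lambda(X)+\lambda(Y).
\end{equation}
Indeed, $(x\otimes y)(s-1)=x(s-1)\otimes ys+x\otimes y(s-1)$. So if $J_1\cdots J_m$ does not annihilate $X\otimes Y$, then its factors $\Delta(S_I)$ can be divided into two sets whose products do not annihilate $X$ and $Y$, respectively.

\begin{theorem}\label{T:height}
Each matrix coefficient $\psi$ of an $E$-module of height at most $s$ agrees on $E^\circ$ with a function of degree at most $18p(s+\sum N_i)$.
\end{theorem}

\begin{proof}
Let $\cJ_i(k)$ be the ideal of $\F S_i$ generated by the $k$-fold products. These ideals form a descending chain from $\F S_i$ to $0$. Choose a basis of $\F S_i$ containing a basis of each of them. For a basis element $b$, let $k(b)$ be the largest $k$ with $b\in\cJ_i(k)$, and regard the dual basis element $b^*$ as a function on $S_i$. Then $b^*$ is a matrix coefficient of $\F S_i/\cJ_i(k(b)+1)$, which has level at most $k(b)$.

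The linear extension of $\psi$ vanishes on $\bigotimes_i\cJ_i(k_i)$ whenever $\sum k_iN_i>s$. Hence $\psi$ is a linear combination of products $b_1^*\cdots b_m^*$ with $\sum k(b_i)N_i\le s$. By Lemma~\ref{L:forms}, each such product agrees on $E^\circ$ with a function of degree at most $\sum18(k(b_i)+1)pN_i$.
\end{proof}

\section{Extensions of $p$-groups by classical groups}\label{S:ext}

Let $V=V_1\oplus\dots\oplus V_r$. We call $E\le\prod_a\GL(V_a)$ a \emph{standard product} if $E$ is a direct product of $m\ge0$ standard groups, each natural module $W_i$ occurs among the $V_a$, and each $V_a$ is, as an $\F_pE$-module, trivial or isomorphic to some $W_i$ or $W_i^*$. In this situation $\sum N_i\le d$, and $V_a$ and $V_a^*$ have height at most $\dim V_a$.

\begin{lemma}\label{L:stdclosed}
A standard product $E$ is $dp$-closed.
\end{lemma}

\begin{proof}
Let $E^+$ be obtained from $E$ by replacing each factor $\Omega(W_i)$ by $\SO(W_i)$. Membership of $E^+$ is expressed by the following conditions: being block diagonal, acting trivially on the trivial summands, respecting the isomorphisms and dual pairings between the $V_a$, being linear over the relevant fields, preserving the relevant forms, and having determinant $1$ on each $W_i$. These equations have degree at most $\max(2,d)$. By Lemma~\ref{L:Omega}, $E$ is $dp$-visible in $E^+$. Now use Lemma~\ref{L:visible}(ii).
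\end{proof}

Let $K\le\GL(V)$ be a group of block upper triangular matrices $g=(g_{ab})$ whose block diagonal parts $\overline g$ form a standard product $E$. The kernel $Q$ of $K\to E$ is a $p$-group. Let $K^\circ$ be the preimage of $E^\circ$.

Every simple $K$-module is an $E$-module. Define the height of a $K$-module to be the largest height of a composition factor; then~\eqref{E:subadd} still holds. The height $\lambda(f)$ of a function $f$ on $K$ is the least height of a module having $f$ as a matrix coefficient. Thus
\[
\lambda(f+f')\le\max(\lambda(f),\lambda(f'))\qquad\text{and}\qquad\lambda(ff')\le\lambda(f)+\lambda(f').
\]
The least height is attained by the module spanned by the left translates of $f$, since this is a section of every module having $f$ as a matrix coefficient. In particular, if $f$ is constant on the cosets of $Q$, then it is a matrix coefficient of an $E$-module of height $\lambda(f)$.

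Define integers $w_1<\dots<w_r$ by
\[
w_1=0,\qquad w_{a+1}=w_a+2(\dim V_a+\dim V_{a+1}),
\]
so that $w_r<4d$. Give the entries in block $(a,b)$ \emph{weight} $w_b-w_a$. For $y\in Q$ let $\wt(y)$ be the least weight of a non-zero entry of $y-1$, with $\wt(1)=\infty$. The subgroups $Q_t=\{y\in Q\mid\wt(y)\ge t\}$ are normal in $K$ and satisfy $[Q_s,Q_t]\le Q_{s+t}$ and $Q_t^p\le Q_{pt}$. Taking the entries of weight $t$ gives an embedding of $K$-modules
\begin{equation}\label{E:lead}
Q_t/Q_{t+1}\longrightarrow\bigoplus_{w_b-w_a=t}V_a^*\otimes V_b.
\end{equation}

Let $I_t\subseteq\F Q$ be spanned by the products $(y-1)(y'-1)\cdots$ with $\wt(y)+\wt(y')+\cdots\ge t$, where $I_0=\F Q$. Choose $y_1,y_2,\ldots\in Q$, in order of increasing weight, so that those of weight $t$ give a basis of $Q_t/Q_{t+1}$. For a sequence $e=(e_j)$ of integers with $0\le e_j<p$ put
\[
\partial^e=\prod_j(y_j-1)^{e_j}\qquad\text{and}\qquad|e|=\sum_je_j\wt(y_j).
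\]
A theorem of Jennings~\cite{Je}, in the form due to Lazard~\cite{La} (see also~\cite[Chapter~3, \S3]{Pa}), says that the $\partial^e$ with $|e|\ge t$ form a basis of $I_t$.

For $y\in Q$ and a function $f$ on $K$ put $(y\cdot f)(g)=f(yg)$, and extend this linearly to $\F Q$. We have the product rule
\begin{equation}\label{E:Leibniz}
(y-1)\cdot(ff')=((y-1)\cdot f)f'+f((y-1)\cdot f')+((y-1)\cdot f)((y-1)\cdot f').
\end{equation}
Let $\cG_s$ be the space of functions $f$ on $K$ such that
\[
\lambda(x\cdot f)\le s-t\qquad\text{for all $t\ge0$ and all $x\in I_t$.}
\]
In particular, $I_{s+1}$ annihilates $\cG_s$.

\begin{lemma}\label{L:Taylor}
Each $f\in\cG_s$ agrees on $K^\circ$ with a function of degree at most $p(19s+18d)$.
\end{lemma}

\begin{proof}
By~\eqref{E:Leibniz} we have $\cG_s\cG_{s'}\subseteq\cG_{s+s'}$. Also, $\cG_s$ contains every function of height at most $s$ that is constant on the cosets of $Q$.

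Put $u(g)=g\overline g^{\,-1}$, so that $u_{ab}=g_{ab}g_{bb}^{-1}$. Let $a<b$. The entries of $u_{ab}$ have degree at most $1+(p-1)\dim V_b\le p(w_b-w_a)$. The entries of $g_{ab}$ are matrix coefficients of a section of $V$ with factors $V_a,\dots,V_b$, and those of $g_{bb}^{-1}$ are matrix coefficients of $V_b^*$. So the entries of $u_{ab}$ have height at most $2\max_{a\le i\le b}\dim V_i\le w_b-w_a$. The entries of $u_{bb}$ are constant.

For $y\in Q$ we have $u(yg)=yu(g)$. Hence, if $x\in I_t$ acts on $V$ with blocks $x_{ai}$, then
\[
x\cdot u_{ab}=\sum_{i\le b,\ w_i-w_a\ge t}x_{ai}u_{ib}.
\]
It follows that an entry of $u$ of weight $t$ lies in $\cG_t$, and that $I_t$ sends it to a constant.

Since~\eqref{E:lead} is injective, we can choose linear combinations $\xi_j$ of the entries of $u$ of weight $\wt(y_j)$ such that $(y_l-1)\cdot\xi_j=\delta_{jl}$ whenever $\wt(y_l)=\wt(y_j)$. Put $\xi^e=\prod_j\xi_j^{e_j}$. This function lies in $\cG_{|e|}$ and has degree at most $p|e|$.

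Suppose that $|e|=|e'|$, and expand $\partial^e\cdot\xi^{e'}$ using~\eqref{E:Leibniz}. A factor $\xi_j$ is annihilated if the operators applied to it have total weight greater than $\wt(y_j)$. So in a non-zero term each factor $y_l-1$ is applied to exactly one factor $\xi_j$, and each factor $\xi_j$ receives exactly its own weight. Thus $\partial^e\cdot\xi^{e'}$ is a constant, which is zero if $\sum e_j<\sum e_j'$. If $\sum e_j=\sum e'_j$, then it equals $\prod e_j!\ne0$ when $e=e'$, and zero otherwise. For each fixed value of $|e|$, the matrix of these constants is therefore triangular and invertible. Inverting it gives functions $\eta_e\in\cG_{|e|}$, of degree at most $p|e|$, such that $\partial^e\cdot\eta_{e'}=\delta_{ee'}$ whenever $|e|=|e'|$.

Now suppose that $f\in\cG_s$ is annihilated by $I_{t+1}$, where $0\le t\le s$. For $|e|=t$, the function $\psi_e=\partial^e\cdot f$ is constant on the cosets of $Q$ and has height at most $s-t$. Hence $f-\sum_{|e|=t}\eta_e\psi_e$ lies in $\cG_s$. It is annihilated by $I_{t+1}$ and by each $\partial^e$ with $|e|=t$, and so by $I_t$. Applying this step for $t=s,s-1,\dots,0$ gives
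\[
f=\sum_{|e|\le s}\eta_e\psi_e,
\]
where each $\psi_e$ is a matrix coefficient of an $E$-module of height at most $s$. By Theorem~\ref{T:height}, $f$ agrees on $K^\circ$ with a function of degree at most $ps+18p(s+d)$.
\end{proof}

\begin{theorem}\label{T:ext}
Let $H\le\GL(V)$ be a group of block upper triangular matrices whose block diagonal parts form a standard product $E$. Then $H$ is $133dp$-closed.
\end{theorem}

\begin{proof}
Let $K=\cl_{133dp}(H)$. This group is block upper triangular, and by Lemma~\ref{L:stdclosed} its block diagonal parts lie in $E$. So the discussion above applies to $K$, and $K=HQ$.

Suppose that $H$ lies in a maximal subgroup $H^*$ of $K$. Then $Q^*=H^*\cap Q$ is a proper subgroup of the $p$-group $Q$. Its normaliser in $K$ therefore contains $H^*$ properly, so $Q^*$ is normal in $K$. By the maximality of $H^*$, the group $M=Q/Q^*$ is a chief factor of $K$, and $K/Q^*=M\rtimes(H^*/Q^*)$. Thus $K$ acts on $M$ by affine maps, with $Q$ inducing all the translations and $H^*$ fixing $0$. Let $f(g)$ be a coordinate of the image of $0$ under $g$. Then $f$ vanishes on $H$ but not on $Q$.

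The function $f$ is a matrix coefficient of the module $X$ that linearises the affine action. This module has composition factors $M$ and $\F_p$. By~\eqref{E:lead}, $M$ is a composition factor of some $V_a^*\otimes V_b$, so $\lambda(X)\le2d$. Moreover, $\Delta(Q)^2$ annihilates $X$ and $Q_{4d}=1$, so $I_{4d}$ annihilates $X$. Hence $f\in\cG_{6d}$.

By Lemma~\ref{L:Taylor}, $f$ agrees on $K^\circ$ with a function of degree at most $132dp$. Multiply this function by the indicator of $K^\circ$, which has degree at most $dp$. Since $Q\subseteq K^\circ$, the product vanishes on $H$ but not on $K$. This contradicts the definition of $K$.
\end{proof}

\section{Liebeck's theorem and completely reducible groups}\label{S:cr}

We use the following form of a theorem of Liebeck~\cite{Li}; see also~\cite[Theorem~5.2.4]{KL}.

\begin{theorem}[Liebeck]\label{T:Liebeck}
Let $S\le\GL(n,q)$ be a quasisimple absolutely irreducible group which cannot be written over a proper subfield of $\F_q$. Then one of the following holds:
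\begin{enumerate}[{\rm (i)}]
\item $|S|\le q^{\OO(n)}$;
\item $q=p$ and $S$ is an alternating group of degree $n+1$ or $n+2$ acting on its fully deleted permutation module;
\item $S$ is $\SL(n,q)$, $\SU(n,q^{1/2})$, $\Sp(n,q)$ or $\Omega^\varepsilon(n,q)$ acting on its natural module.
\end{enumerate}
\end{theorem}

We call the groups in~(iii) with $n\ge30$ \emph{large classical groups}. We also use the fact that every finite quasisimple group $S$ is $2$-generated, so that $|\Aut(S)|\le|S|^2$.

\subsection{The primitive case}

The first half of the next proof is a familiar analysis of primitive linear groups; compare~\cite{LS,JP}.

\begin{lemma}\label{L:prim}
Let $\Gamma\le\GL(V)$ be irreducible and primitive, where $d\ge1$. Then $\Gamma$ has an $\OO(dp)$-visible normal subgroup which is either trivial, or a large classical group for which $V$ is a direct sum of copies of the natural module.
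\end{lemma}

\begin{proof}
Every normal subgroup of $\Gamma$ acts homogeneously on $V$. Let $Z$ be a maximal abelian normal subgroup. It spans a field, so it is cyclic of order less than $p^d$, and $\Gamma_0=C_\Gamma(Z)$ has index at most $d$. Every abelian normal subgroup of $\Gamma$ contained in $\Gamma_0$ lies in $Z$.

Let $R$ be the Fitting subgroup of $\Gamma_0$. It is a $p'$-group with centre $Z$. Its class $c$ is at most $2$, since otherwise $\gamma_{c-1}(R)$ would be abelian and non-central. The absolutely irreducible constituents of $V$ for $R$ are faithful, so they have dimension $|R:Z|^{1/2}$. Hence $|R:Z|\le d^2$, and $R$ has at most $|\Aut(R/Z)|\,|\Hom(R/Z,Z)|\le2^{\OO(d)}$ automorphisms that are trivial on $Z$.

Let $S_1,\dots,S_t$ be the components of $\Gamma$; they lie in $\Gamma_0$. The module $V$ is homogeneous for their product, and hence for each $S_i$. Let the simple $\F_pS_i$-submodules of $V$ have dimension $n_i\ge2$ over their endomorphism field $\F_{q_i}$, where $n_1\ge n_2\ge\cdots$. A simple submodule for $S_1\cdots S_t$ is a tensor product over a field $\F_{q'}$ containing every $\F_{q_i}$. So $(q')^{n_1\cdots n_t}\le p^d$. Since $\sum_{i\ge2}n_i^2\le n_1\sum_{i\ge2}n_i\le n_1\cdots n_t$, we get $\prod_{i\ge2}|S_i|\le p^d$. Likewise $|S_1|\le p^d$ if $n_1=n_2$. Also $t\le\log_2d$.

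The centraliser in $\Gamma_0$ of its generalised Fitting subgroup $RS_1\cdots S_t$ is $Z$. Put $S=S_1$, or $S=1$ if $t=0$. The estimates above give
\[
|C_\Gamma(S)|\le p^{\OO(d)}\qquad\text{and}\qquad|\Gamma|\le p^{\OO(d)}|S|^2.
\]
If $|S|\le p^{\OO(d)}$, then the trivial subgroup is $\OO(dp)$-visible by Lemma~\ref{L:small}. This covers the cases $t=0$, $n_1=n_2$ and $n_1<30$, and case~(i) of Theorem~\ref{T:Liebeck}. So we may assume that $S$ is normal in $\Gamma$, that $n_1\ge30$, and that $S$ acts on a simple submodule $W\le V$ as in case~(ii) or~(iii). Put $S^*=1$ in case~(ii) and $S^*=S$ in case~(iii). We claim that $S^*$ is $\OO(dp)$-visible in the normaliser $N$ of $S$ in $\GL_{\F_p}(W)$.

In case~(iii), the elements of $N$ are semilinear, and they preserve the form, if there is one, up to scalars and field automorphisms. Choose independent vectors $v,v'\in W$, forming a hyperbolic pair if there is a form, and let $\zeta$ generate $\F_{q_1}$. An element of $N$ fixing $v$, $\zeta v$ and $v'$ is a linear isometry. We then impose the condition $\det=1$, using~\eqref{E:interp}, and apply Lemma~\ref{L:Omega} in the orthogonal case. The total degree is at most $5dp$.

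In case~(ii), $N=\Sym(m)\times\F_p^\times$ with $m\le d+2$. Let $v_{ij}\in W$ be the image of the difference of the $i$th and $j$th vectors of the permutation basis, and let $\langle\,,\rangle$ be the form induced by the dot product. For each point $i$, choose five further distinct points $j_1,j_2,l_1,l_2,l_3$, and put
\[
\omega_i(g)=\prod_{j\in\{j_1,j_2\}}\ \prod_{l\in\{l_1,l_2,l_3\}}\langle v_{ij}g,v_{il}\rangle.
\]
Then $\omega_i(1)=1$. Suppose that the permutation $\sigma$ underlying $g$ moves $i$. We can choose $j$ with $j\sigma\ne i$, and then $l\notin\{i\sigma,j\sigma\}$. The corresponding factor is zero. So $\prod_i\omega_i$ has degree at most $6m$ and is supported on the scalars. Fixing one non-zero vector completes the proof of the claim.

Now fix $0\ne w\in W$. The stabiliser $\Gamma_w$ preserves $W$, since $\Gamma$ permutes the simple $S$-submodules of $V$. By the claim, the group $\Gamma_1$ of those elements of $\Gamma_w$ that act on $W$ as elements of $S^*$ is $\OO(dp)$-visible in $\Gamma$. Let $B$ be the pointwise stabiliser of $W$ in $\Gamma$. As $S$ is normal and is faithful on $W$, we have $B\le C_\Gamma(S)$ and $\Gamma_1=S^*_w\times B$.

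The images of $w$ under $\Hom_S(W,V)$ form a subspace $U$ of $V$. It is fixed pointwise by $S_w^*$ and is invariant under $B$. The action of $B$ on $U$ is faithful, because $U$ generates $V$ as an $S$-module. Thus $\Gamma_1$ acts on $U$ with kernel $S_w^*$ and image of order at most $p^{\OO(d)}$. By Lemma~\ref{L:small}, $S_w^*$ is $\OO(dp)$-visible in $\Gamma_1$. Hence $S^*$ is $\OO(dp)$-visible in $\Gamma$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{T:cr}
Let $\Gamma\le\GL(V)$, and suppose that $V$ is given as a direct sum of irreducible $\Gamma$-modules. Then $\Gamma$ has an $\OO(dp)$-visible subgroup which is a standard product with respect to a refinement of this decomposition.
\end{theorem}

\begin{proof}
Refine the decomposition to $V=\bigoplus_jU_j$, where $\Gamma$ permutes the $U_j$ and the stabiliser of $U_j$ induces an irreducible primitive group $\Gamma_j$ on it. Take a basis adapted to this decomposition, and multiply together one diagonal entry from each block. The result has degree at most $d$, is $1$ at the identity, and vanishes at any element of $\Gamma$ that moves a block.

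Let $S_j\trianglelefteq\Gamma_j$ be given by Lemma~\ref{L:prim}. We choose $S_j$ for one block in each $\Gamma$-orbit and transport it to the others. Then $\Gamma_1=\Gamma\cap\prod_jS_j$ is normal in $\Gamma$. It is $\OO(dp)$-visible, because $\sum\dim U_j=d$. Its image on $U_j$ is normal in $S_j$, so it is either $S_j$ or a central subgroup of $S_j$.

Let $Z=\Gamma_1\cap\prod_j\ZZ(S_j)$. Then $\Gamma_1/Z$ is a subdirect product of non-abelian simple groups, and hence a direct product of full diagonal subgroups. Therefore $\Gamma_1=(E_1\times\dots\times E_m)Z$, where each $E_i$ is quasisimple, induces $S_j$ on $U_j$ for $j$ in some set $\mathcal B_i$, and acts trivially on the other blocks. The sets $\mathcal B_i$ are disjoint.

Large classical groups with isomorphic simple quotients have the same type and parameters. Their automorphisms carry the natural module to a Galois twist of itself or of its dual~\cite[\S\S2.1, 2.9]{KL}, and Galois twists are isomorphic over $\F_p$. Fix $j(i)\in\mathcal B_i$ and a natural submodule $W_i\le U_{j(i)}$. It follows that, for every $j\in\mathcal B_i$, the $\F_pE_i$-module $U_j$ is a direct sum of copies of $W_i$ or of $W_i^*$. In particular, $E_i\cong S_{j(i)}$.

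We show that $E_1\times\dots\times E_m$ is $2dp$-visible in $\Gamma_1$. For each $i$ choose non-zero elements $v_i\in W_i$ and $\varphi_i\in W_i^*$. For $j\in\mathcal B_i\setminus\{j(i)\}$, let $u_j\in U_j$ be the image of $v_i$ or $\varphi_i$ under an embedding of $E_i$-modules. For $j$ in no $\mathcal B_i$, let $u_j$ be any non-zero vector of $U_j$. The stabiliser in $\Gamma_1$ of all the $v_i$, $\varphi_i$ and $u_j$ is $2dp$-visible. Write an element of this stabiliser as $xz$, where $x\in\prod E_i$, and $z\in Z$ is trivial on every $U_{j(i)}$. Then $x$ fixes the $v_i$ and $\varphi_i$, and hence all the $u_j$. So $z$ fixes the $u_j$ as well. A non-trivial central element of $S_j$ fixes no non-zero vector of $U_j$. Thus $z=1$, as required.

Finally, if $E_i$ preserves a form, write $W_i=W_i'\perp W_i''$ with $W_i'$ hyperbolic and $W_i''$ anisotropic. The subspace $W_i''$ has dimension at most $2$ over the field of definition, and its pointwise stabiliser in $E_i$ is a standard group with natural module $W_i'$. Replacing each such $E_i$ by this stabiliser costs a further degree of at most $2dp$ in total, and yields a standard product.
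\end{proof}

\section{Proofs of the main theorems}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:closed}]
Choose a basis adapted to a composition series of $V$ for $H$. The block diagonal parts of the elements of $H$ form a completely reducible group $\overline H$. By Theorem~\ref{T:cr}, $\overline H$ has an $\OO(dp)$-visible subgroup which is a standard product, after a change of basis within the blocks. Its preimage $H_1$ is $\OO(dp)$-visible in $H$, and is $133dp$-closed by Theorem~\ref{T:ext}. By Lemma~\ref{L:visible}(i), $H$ is $\OO(dp)$-closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:closed}, we may apply Theorem~\ref{T:group} with $D=\OO(dp)$. The group $G=P/U$ has $A(G)=H$. It has lower $p$-length at most $c\le C_1dp$, for an absolute integer constant $C_1\ge2$, and $\gamma_{d+2}(G')=1$.

Put $B=\binom{d+p}{d}$, so that $B\ge d+p+1$. The standard entropy estimates for binomial coefficients give $\binom{ka}{kb}\le\bigl((a+1)\binom ab\bigr)^k$. Hence
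\[
\binom{c+d^2+d}{d^2+d}\le\binom{C_1d(d+p)}{C_1d\cdot d}\le B^{2C_1d}.
\]
The other factors in~\eqref{E:order} are also at most $B^{\OO(d)}$.
\end{proof}

\begin{remark}\label{R:coprime}
If $p\nmid|H|$, then we can also arrange that $\log_p|G|=\OO(d^4p^2|H|)$. Indeed, $H$ then lifts to a subgroup $\widetilde H$ of $\Aut(P)$. Let $N_1$ be the intersection of the images of $\ker\Theta$ under $\widetilde H$, and put $N=N_1U$. Since $\rho$ is injective on $V$, we have $N\le\Phi(P)$. Also $N_1\cap\Lambda\le U$, so $N\cap\Lambda=U$. As $\widetilde H$ stabilises $N$, Lemma~\ref{L:free} gives $A(P/N)=H$. Finally, $|P/N|\le|\Theta(P)|^{|H|}$ and $\log_p|\Theta(P)|\le(d+2)^2bc$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Put $(q,n,r)=(p,d,2)$ if $p$ is odd, and $(q,n,r)=(4,\lfloor d/2\rfloor,3)$ if $p=2$. Write $V$ as the sum of $\F_q^n$ and a space of dimension at most $1$. Let the diagonal group $T=(\F_q^\times)^n$ and the symmetric group $\Sym(n)$ act on the first summand. Let $T_0$ be the subgroup of index $r$ in $T$ consisting of the elements whose determinant is an $r$th power. We take $H=T_0\rtimes\Sym(n)$.

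Identify the characters of $T$ over $\F$ with $(\Z/(q-1))^n$. For a character $a$, let $\|a\|$ be the sum of the distances of its coordinates from $0$ in $\Z/(q-1)$. The characters occurring in $V$ have $\|a\|\le1$. If distinct characters $a$ and $a'$ agree on $T_0$, then $a-a'$ is a non-zero multiple of $\frac{q-1}r(1,\dots,1)$. In that case
\begin{equation}\label{E:far}
a_i\ne a_i'\text{ for all }i,\qquad\text{and}\qquad\|a\|+\|a'\|\ge n(q-1)/r\ge dp/6.
\end{equation}

Suppose that $A(G)=H$. Write $G=P/N$, where $P=F/F_c$ for a large $c$ and $N\le\Phi(P)$. By Lemma~\ref{L:free} and the Schur--Zassenhaus theorem, $T$ lifts to $\Aut(P)$, and $T_0$ lifts to the stabiliser of $N$. Any two lifts of $T_0$ are conjugate by an automorphism that is trivial on $V$. So we may choose the action of $T$ on $P$ in such a way that $T_0$ stabilises $N$. Since $T\not\le H$, the subgroup $N_0=\bigcap_{t\in T}N^t$ is smaller than $N$.

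Put $P^*=P/N_0$. As $T$ is abelian, $P^*$ is $T_0$-equivariantly a subdirect product of copies of $G$. Hence $P^*$ and $G$ have the same class, and the same characters of $T_0$ occur in their elementary abelian sections.

Let $Y$ be the largest elementary abelian subgroup of $\ZZ(P^*)$. Then $Y\cap(N/N_0)$ is a non-zero $T_0$-submodule of $Y$. It is not $T$-invariant, by the definition of $N_0$. Since $T$ acts diagonalisably on $Y\otimes\F$, there must be two distinct characters $a,a'$ of $T$ in $Y$ which agree on $T_0$. They satisfy~\eqref{E:far}.

Each character of $T$ in $\gamma_i(P^*)/\gamma_{i+1}(P^*)$, for $i>1$, is the sum of a character in the previous factor and a character in $V$. So $\|a\|$ and $\|a'\|$ are at most the class of $G$. By~\eqref{E:far}, this class is at least $dp/12$.

One of $a$ and $a'$ has at least $n/2$ non-zero coordinates. The number of non-zero coordinates changes by at most one from each factor to the next. So for every $s$ with $1\le s<n/2$, some character of $T$ in $P^*$ has exactly $s$ non-zero coordinates. Its restriction to $T_0$ occurs in $G$. So do all the $\Sym(n)$-conjugates of this restriction, since $H$ acts on the factors of the lower exponent-$p$ central series of $G$. By~\eqref{E:far}, characters with fewer than $n/2$ non-zero coordinates have distinct restrictions to $T_0$. Therefore
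\[
\log_p|G|\ge\sum_{1\le s<n/2}\binom ns\ge2^{n-2}-1.
\]
This is at least $2^{d/2-3}$ when $n\ge4$. When $n\le3$ we have $d\le7$, and $\log_p|G|\ge d$ suffices.
\end{proof}

\begin{remark}
Theorem~\ref{T:closed} is also sharp up to the constant. A function of degree at most $D$ on $T$ is a linear combination of characters $a$ with $\|a\|\le D$. If $D<dp/12$, then these characters remain linearly independent on $T_0$, by~\eqref{E:far}. So $T_0$ is not $D$-closed.
\end{remark}

\section{Some open questions}\label{S:open}

Let $m(d,p)$ be the least integer $m$ such that every subgroup of $\GL(d,p)$ equals $A(G)$ for some $G$ of order at most $p^m$. Theorems~\ref{T:main} and~\ref{T:lower} give
\[
\max\bigl(dp/12,\ 2^{d/2-3}\bigr)\le m(d,p)\le\min\bigl((d+1)^p,\ (p+1)^d\bigr)^{Cd}.
\]
For fixed $p$, is $m(d,p)$ bounded by an exponential function of $d$? For fixed $d$, is it bounded by a linear function of $p$? Does a bound like that of Remark~\ref{R:coprime} hold when $p$ divides $|H|$?

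We have made no attempt to optimise the constant in Theorem~\ref{T:closed}. What is its best value, and can the theorem be proved without the classification of the finite simple groups?

Our groups may have large exponent, whereas those of~\cite{BGMN} have exponent $p$. Which subgroups of $\GL(d,p)$ are induced on the Frattini quotient of a finite group of exponent $p$?

\end{document}
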